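\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\SD}{\mathcal{S}(\Rd)}
\newcommand{\SP}{\mathcal{S}'(\Rd)}
\newcommand{\Sp}{\mathcal{S}_+}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{All scaling limits of occupation times of subcritical branching\\ immigration systems with arbitrary Markov motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

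\begin{document}
\maketitle

\begin{abstract}
We study the occupation time fluctuations of a subcritical branching particle system in $\Rd$ with Poisson immigration. The particles follow an arbitrary Markov family for which the fluctuations are defined, and the offspring law has finite variance. For every norming we give an explicit necessary and sufficient condition for convergence. Convergence of the one-dimensional distributions already implies functional convergence. Every non-trivial limit has the form $W(t^\gamma)$, where $W$ is an $\SP$-valued Wiener process and $\gamma\geq1$, and we determine all normings that occur. In particular, the functional central limit theorem with norming $T^{1/2}$ holds if and only if its covariance is finite. This removes six of the seven assumptions of a theorem of Miłoś and proves his conjecture on the required decay of the mean semigroup. It also shows that, contrary to his prediction, no motion produces a limit with dependent increments.
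\end{abstract}

\section{Introduction}
The object of this paper is a system of particles in $\Rd$ which move, branch and immigrate. Each particle follows a time-homogeneous Markov family $(\eta_t,\mathbb{P}_x)$ for an exponential time of rate $V>0$. It is then replaced, at its current position, by a random number of children with generating function $F$. We assume \emph{subcriticality}, $m:=F'(1)<1$. Immigrants arrive at the points of a Poisson random measure on $\mathbb{R}_+\times\Rd$ with intensity $H\dd t\,\lambda(\mathrm{d}x)$, where $H>0$ and $\lambda$ is the Lebesgue measure. The initial state is Poisson with intensity $L\lambda$, $L\geq0$. The usual independence assumptions are in force. Writing $N_t$ for the empirical measure at time $t$, we ask for which normings $F_T>0$ the process
\begin{equation}\label{eq:XT}
 X_T(t)=\frac1{F_T}\int_0^{Tt}(N_s-\E N_s)\dd s,\qquad t\geq0,
\end{equation}
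converges as $T\to\infty$, and what the limit can be.

For \emph{critical} branching the answer depends strongly on the motion. For stable motions, Bojdecki, Gorostiza and Talarczyk \cite{BGT1,BGT2} found long-range dependent limits in intermediate dimensions and Wiener limits in large ones. Long-range dependence occurs also with immigration; see \cite{KLS} for a recent result.

The subcritical system was studied by Miłoś \cite{M1} for the binary law $F(s)=qs^2+1-q$. (We use the labels of the 2008 arXiv version.) His Theorem 2.1 gives functional convergence to a Wiener process for $F_T=T^{1/2}$ under seven assumptions:
\begin{itemize}
\item regularity of the motion and of its Feynman--Kac semigroups, (A1)--(A3);
\item finiteness of the limit covariance, (A4);
\item decay of the mean semigroup in $L^1(\lambda)$ faster than $t^{-3/2}$, (A5), and two further decay conditions used for tightness, (A6)--(A7).
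\end{itemize}
The sequel \cite{M2} treats superprocesses and deviation principles, and its central limit theorems have assumptions of the same kind. See also Hong and Li \cite{HL}. Several questions are raised in \cite[Remarks 2.1, 2.2, 2.7]{M1}. It is conjectured that decay of order $t^{-1-\epsilon}$ suffices, and necessary conditions for tightness are asked for. It is also predicted that beyond these assumptions the norming grows and the limit acquires a complicated time structure. The test case proposed is an Ornstein--Uhlenbeck motion whose attraction exactly compensates the loss of particles.

We answer these questions by solving the problem for all motions and all normings. Firstly, for $F_T=T^{1/2}$, condition (A4) alone is necessary and sufficient for the functional theorem (Theorem \ref{thm:sqrt}). Secondly, for a general norming, convergence is decided by the growth of a truncated version of the integrals in (A4) (Theorem \ref{thm:main}). Thirdly, the motion can make the norming as large as any power of $T$, but the limit is always a deterministic time change of a Wiener process. In the balanced Ornstein--Uhlenbeck case it is $W(t^2)$. Even when $X_T$ has no non-trivial limit, the standardised occupation time is asymptotically normal, with an error bound uniform over all motions (Theorem \ref{thm:one}).

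We regard the occupation time as a Poisson shot noise whose shots are families of particles. Normal approximation of shot noise is classical; see \cite{Lane,KM} and, for cluster processes, \cite{KT}. Time-changed Wiener limits are also known for non-spatial branching processes with growing immigration \cite{Rah}. We use the one-particle equation of \cite{BGT1,M1}, and the symmetrisation and chaining method of empirical process theory \cite{VW}. The new ingredients are two estimates whose constants do not depend on the motion. One is a Lindeberg bound for a single family, relative to its own second moment (Lemma \ref{lem:lind}). The other is an exponential bound on correlations (Lemma \ref{lem:corr}).

Section \ref{sec:res} contains the results and examples. The general estimates are proved in Section \ref{sec:proofs}, and the theorems are derived from them in Section \ref{sec:calc}.

\section{Results}\label{sec:res}
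\subsection{Notation}
Let $\SD$ be the Schwartz space, $\SP$ its dual and $\Sp$ the cone of non-negative Schwartz functions. Every Schwartz function is dominated in modulus by an element of $\Sp$, so $\SD=\Sp-\Sp$. We write $\|\cdot\|$ for the supremum norm, and $\mu(f)$ or $\mu[f]$ for integrals. Weak convergence in $\mathcal{C}([0,\tau],\SP)$ for every $\tau$ is denoted by $\to_c$. A function $g$ is regularly varying with index $\gamma$ if $g(Tt)/g(T)\to t^\gamma$ for every $t>0$.

A Markov family is understood to be conservative, measurable in $x$, and with paths jointly measurable in $(t,\omega)$. Its semigroup is $\T_t$. Put
\[
 Q=V(1-m),\qquad b=VF''(1),\qquad K=\frac1Q+\frac b{Q^2},\qquad
 \T^Q_t=e^{-Qt}\T_t,\qquad \U=\int_0^\infty\T_t^Q\dd t .
\]
In the binary case $b=2Vq$. We have
$\E\int_0^t\ddp{N_s}{\varphi}\dd s=\int_0^t(L+H(t-s))\lambda(\T_s^Q\varphi)\dd s$.
Thus the centring in \eqref{eq:XT} exists exactly when
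\begin{equation}\label{eq:def}
 \int_0^t\lambda(\T_s\varphi)\dd s<\infty\qquad\text{for all }t>0,\ \varphi\in\Sp,
\end{equation}
and we regard \eqref{eq:def} as part of the definition of the model. A positive measure which integrates all of $\Sp$ integrates $(1+|x|)^{-k}$ for some $k$. Hence $X_T$ has continuous paths in $\SP$.

Define
\[
 \Gamma(\varphi_1,\varphi_2)=\varphi_1\,\U\varphi_2+\varphi_2\,\U\varphi_1+b\,\U\varphi_1\,\U\varphi_2,
 \qquad
 \Sigma_T(\varphi_1,\varphi_2)=\int_0^T\lambda\big(\T_s^Q\Gamma(\varphi_1,\varphi_2)\big)\dd s .
\]
On the diagonal we write $\Gamma\varphi$ and $\Sigma_T(\varphi)$. For $\varphi\in\Sp$ and $T\leq\infty$, the quantity $\Sigma_T(\varphi)\in[0,\infty]$ is always defined and is non-decreasing in $T$. Finally,
\[
 Z_\varphi(t)=\int_0^t\ddp{N_s-\E N_s}{\varphi}\dd s,\qquad v_\varphi(t)=\Var Z_\varphi(t).
\]
The letters $c,C$ stand for constants which may change from line to line.

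\subsection{General case}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $b<\infty$. For any Markov family and any norming $F_T>0$ the following are equivalent.
\begin{enumerate}
\item[(i)] For all $t>0$ and $\varphi\in\Sp$, $\ddp{X_T(t)}{\varphi}$ converges in law, and not all the limits are zero.
\item[(ii)] $F_T^2$ is regularly varying with some index $\gamma$, and the limit
\[
 \Sigma(\varphi)=\lim_{T\to\infty}\frac{T\,\Sigma_T(\varphi)}{F_T^2}
\]
exists and is finite for every $\varphi\in\Sp$, and is positive for some $\varphi\in\Sp$.
\item[(iii)] $X_T\to_cX$ for a process $X$ which is not identically zero.
\end{enumerate}
In this case $\gamma\geq1$, $\Sigma$ extends by polarisation to a bilinear form on $\SD$, and $X$ is centred Gaussian with
\begin{equation}\label{eq:cov}
 \Cov\big(\ddp{X(s)}{\varphi_1},\ddp{X(t)}{\varphi_2}\big)=\frac H\gamma\,(s\wedge t)^\gamma\,\Sigma(\varphi_1,\varphi_2).
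\end{equation}
Thus $X(t)=W(t^\gamma)$ for an $\SP$-valued Wiener process $W$.

Moreover, a norming satisfies (i)--(iii) for some Markov family if and only if $F_T^2\sim T\ell(T)$ with $\ell$ positive, non-decreasing and regularly varying.
\end{thm}

For the classical norming, the condition on the branching law is necessary as well.

\begin{thm}\label{thm:sqrt}
Let $F_T=T^{1/2}$. For any Markov family and any subcritical branching law the following are equivalent.
\begin{enumerate}
\item[(i)] For every $\varphi\in\Sp$ the variables $\ddp{X_T(1)}{\varphi}$ are tight along some sequence $T_n\to\infty$.
\item[(ii)] $b<\infty$, and $\Sigma_\infty(\varphi)<\infty$ for every $\varphi\in\Sp$.
\item[(iii)] $X_T\to_cX$, where $X$ is an $\SP$-valued Wiener process.
\end{enumerate}
The covariance of $X$ is then $H(s\wedge t)\Sigma_\infty(\varphi_1,\varphi_2)$.
\end{thm}

\begin{rem}
The forms used in \cite{M1} are $T_1(\varphi)=\lambda(\U[\varphi\,\U\varphi])$ and $T_2(\varphi)=\frac12\lambda(\U[(\U\varphi)^2])$. For the second identity note that $\int_0^\infty\T^Q_s\varphi\,\T_s^Q\U\varphi\dd s=\frac12(\U\varphi)^2$. So for binary branching $\Sigma_\infty=2T_1+4VqT_2$, and for $q>0$ condition (ii) of Theorem \ref{thm:sqrt} is exactly (A4). The factors $2$ and $4$ are absent from the statement of \cite[Theorem 2.1]{M1}, but they agree with the limit of the Laplace transform computed in its proof.
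\end{rem}

\begin{rem}
Inequality \eqref{eq:m2m1} below gives
\[
 \Sigma_\infty(\varphi)\leq2K\|\varphi\|\int_0^\infty\lambda(\T_t^Q\varphi)\dd t .
\]
Hence, when $b<\infty$, integrability of $t\mapsto\lambda(\T_t^Q\varphi)$ for $\varphi\in\Sp$ implies the functional theorem with no other assumption. This proves the conjecture that decay of order $t^{-1-\epsilon}$ is enough.
\end{rem}

The third theorem needs no regular variation. We shall see that $v_\varphi$, unless it vanishes identically, is zero on some interval $[0,t_0]$, maps $[t_0,\infty)$ homeomorphically onto $[0,\infty)$, and grows at least linearly. Let $v_\varphi^{-1}$ be the inverse of this homeomorphism, and let $\Phi$ be the standard normal distribution function.

\begin{thm}\label{thm:one}
Let $b<\infty$. There is a function $\varepsilon$, depending only on $V$ and $F$, with $\varepsilon(0+)=0$, such that the following hold for any Markov family and any $\varphi\in\Sp$ with $v=v_\varphi\not\equiv0$.
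\begin{enumerate}
\item[(a)] Whenever $v(T)>0$,
\[
 \sup_y\Big|\mathbb{P}\big(Z_\varphi(T)\leq y\sqrt{v(T)}\big)-\Phi(y)\Big|\leq17\,\varepsilon\big(\|\varphi\|/\sqrt{v(T)}\big).
\]
For binary branching $\varepsilon(a)\leq2Ka$, so the error is always $O(T^{-1/2})$.
\item[(b)] If $v(T+1)/v(T)\to1$, then $\big(u^{-1/2}Z_\varphi(v^{-1}(ut))\big)_{t\geq0}$ converges weakly in $\mathcal{C}([0,\infty))$ to a standard Brownian motion as $u\to\infty$.
\end{enumerate}
\end{thm}

The hypothesis of (b) cannot be dropped; see Remark \ref{rem:ou}. We do not consider offspring laws of infinite variance with normings other than $T^{1/2}$.

\subsection{Examples}\label{sec:ex}
\paragraph{L\'evy motion} If $\lambda$ is invariant, as it is for L\'evy processes, then $\lambda(\T^Q_t\varphi)=e^{-Qt}\lambda(\varphi)$. For $b<\infty$, Theorem \ref{thm:sqrt} applies with $\Sigma_\infty(\varphi)=\lambda(\Gamma\varphi)/Q$.

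\paragraph{Ornstein--Uhlenbeck process} Let $\mathrm{d}\eta_t=-\theta\eta_t\dd t+\sigma\dd B_t$ in $\Rd$, where $\theta>0$ and $B$ is a Brownian motion. Then $\lambda\T_t=e^{d\theta t}\lambda$, so the relevant parameter is $\kappa=d\theta-Q$. Write $\U_t=\int_0^t\T_s^Q\dd s$.

\begin{thm}\label{thm:ou}
Let $b<\infty$ and let the motion be the Ornstein--Uhlenbeck process.
\begin{enumerate}
\item[(a)] If $\kappa<0$ and $F_T=T^{1/2}$, then $X_T\to_cX$, where $X$ is centred Gaussian with covariance $\frac H{|\kappa|}(s\wedge t)\,\lambda(\Gamma(\varphi_1,\varphi_2))$.
\item[(b)] If $\kappa=0$ and $F_T=T$, then $X_T\to_cX$, where $X$ is centred Gaussian with covariance $\frac H2(s\wedge t)^2\lambda(\Gamma(\varphi_1,\varphi_2))$.
\item[(c)] If $\kappa>0$, then no norming gives $X_T$ a non-zero limit. However,
\[
 \Big(e^{-\kappa T/2}\int_0^{T+t}(N_s-\E N_s)\dd s\Big)_{t\geq0}\to_cY,
\]
where $Y$ is centred Gaussian and $\Cov(\ddp{Y(s)}{\varphi_1},\ddp{Y(t)}{\varphi_2})$ equals
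\begin{equation}\label{eq:oucov}
 \Big(L+\frac H\kappa\Big)\int_{-\infty}^{s\wedge t}e^{\kappa r}\,
 \lambda\big[\varphi_1\,\U_{t-r}\varphi_2+\varphi_2\,\U_{s-r}\varphi_1+b\,\U_{s-r}\varphi_1\,\U_{t-r}\varphi_2\big]\dd r .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:ou}
The balance point is $Q=d\theta$; the value $Q=\theta$ in \cite{M1} corresponds to $d=1$. Part (b) confirms the norming $T$ predicted there, but the increments of the limit remain independent. In part (c), for $\varphi_1=\varphi_2>0$, the expression \eqref{eq:oucov} is strictly increasing in $t\geq s$. The increments of $Y$ are therefore correlated, and the conclusion of Theorem \ref{thm:one}(b) fails. Here $v(T+1)/v(T)\to e^\kappa$.
\end{rem}

\paragraph{Radial flows} Let $p$ be a locally bounded Borel function on $[0,\infty)$ with $p(s)\geq ce^{-Qs/2}$, $c>0$. Let $\varrho(y)$ be the radius of the ball of volume $\int_0^ye^{Qs}p(s)\dd s$. Consider the deterministic motion
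\begin{equation}\label{eq:flow}
 \eta_t=\varrho\big((y-t)^+\big)\,\omega\qquad\text{when }\eta_0=\varrho(y)\,\omega,\ |\omega|=1 .
\end{equation}
In Section \ref{sec:calcex} we show that these flows realise every norming in Theorem \ref{thm:main} with $\ell$ unbounded.

\section{Proofs}\label{sec:proofs}
\subsection{Scheme}
We use Mitoma's theorem \cite{Mit} in the following form. Let $Y_n$ be continuous $\SP$-valued processes. Suppose that $\ddp{Y_n}{\varphi}$ is tight in $\mathcal{C}([0,\tau])$ for each $\varphi$ and $\tau$, and that all vectors $(\ddp{Y_n(t_j)}{\varphi_j})_{j\leq k}$ converge in law. Then $Y_n\to_cY$ for a process $Y$ with these limiting distributions. By linearity it suffices to check both conditions on $\Sp$.

Lemmas \ref{lem:gauss} and \ref{lem:tight} reduce the two conditions to statements about covariances. Lemma \ref{lem:corr} reduces covariances to variances, and Lemma \ref{lem:var} compares variances with $\Sigma_T$. Unless stated otherwise, $b<\infty$.

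\subsection{Auxiliary facts and one-particle equation}
We work in space-time, with points $z=(r,x)\in\mathbb{R}_+\times\Rd$. Let $\zeta_t=(r+t,\eta_t)$, let $P_t$ be the semigroup of $\zeta$, and put
\[
 R^\alpha=\int_0^\infty e^{-\alpha t}P_t\dd t,\qquad R=R^Q .
\]
A function $\varphi$ on $\Rd$ is also regarded as a function on space-time, and then $R\varphi=\U\varphi$. Indicators such as $\1_{[s,t)}$ refer to the time coordinate.

Let $\mathbf{P}_z$ be the law of the family founded by one particle placed at $x$ at time $r$. Let $N^x_s$ be its empirical measure $s$ units of time later. For a bounded Borel $f\geq0$ put
\[
 A(f)=\int_0^\infty\ddp{N_s^x}{f(r+s,\cdot)}\dd s,\qquad w_f(z)=1-\bE_ze^{-A(f)} .
\]
The family is a.s.\ finite, so $A(f)<\infty$. For $y\in[0,1]$ let $G(y)=V(F(1-y)-1+my)\geq0$. By Taylor's formula,
\[
 G(y)=y^2\beta(y),\qquad\beta(y)=V\int_0^1(1-u)F''(1-uy)\dd u .
\]
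The function $\beta$ is non-increasing and $\beta(0+)=\beta(0)=b/2$. We also write $\psi(y)=e^{-y}-1+y$. The ratio $\psi(y)/y^2$ is decreasing and tends to $1/2$ at $0$.

The next equation is a form of \cite[Lemma 3.1]{M1}. We give a proof which uses no regularity of the motion.

\begin{lem}\label{lem:eq}
For bounded Borel $f\geq0$,
\begin{gather}
 w_f=R\big[f-fw_f-G(w_f)\big],\label{eq:w}\\
 \bE_zA(f)=Rf(z),\qquad\bE_zA(f)^2=R\big[2fRf+b(Rf)^2\big](z).\label{eq:mom}
\end{gather}
Equation \eqref{eq:w} and the formula for the mean hold also when $b=\infty$.
\end{lem}

\begin{proof}
Write $w=w_f$. Decomposing at the death of the founder gives
\[
 1-w(z)=\E_z\int_0^\infty Ve^{-Vt}e^{-\int_0^tf(\zeta_u)\dd u}F(1-w(\zeta_t))\dd t .
\]
Insert $e^{-\int_0^tf(\zeta_u)\dd u}=1-\int_0^tf(\zeta_s)e^{-\int_s^tf(\zeta_u)\dd u}\dd s$ and use the Markov property at time $s$. This yields $1-w=R^V[VF(1-w)-f(1-w)]$, that is,
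\[
 w=R^V[g+(V-Q)w],\qquad g=f-fw-G(w).
\]
The operator $(V-Q)R^V$ has norm $m<1$. So for given $g$ this equation has one bounded solution, which is $Rg$ by the resolvent identity. This proves \eqref{eq:w}.

In particular $0\leq w_{\delta f}\leq\delta Rf\leq\delta\|f\|/Q$. Since $G(y)=o(y)$, equation \eqref{eq:w} gives $w_{\delta f}/\delta\to Rf$ as $\delta\downarrow0$. Hence $\bE_zA(f)=Rf(z)$ by monotone convergence. Consequently,
\begin{equation}\label{eq:psi}
 \bE_z\psi(A(f))=(Rf-w_f)(z)=R\big[fw_f+w_f^2\beta(w_f)\big](z).
\end{equation}
Replace $f$ by $\delta f$, divide by $\delta^2$ and let $\delta\downarrow0$. Monotone convergence on the left and bounded convergence on the right give the second moment.
\end{proof}

We now define the function $\varepsilon$ of Theorem \ref{thm:one}:
\[
 \varepsilon(a)=1-(1-Ka)^2\,\frac{\beta(a/Q)}{\beta(0)}\quad\text{for }0\leq a<1/K,\qquad\varepsilon(a)=1\quad\text{otherwise}.
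\]
The ratio is read as $1$ if $b=0$. Clearly $\varepsilon(0+)=0$. For binary branching $\beta$ is constant, so $\varepsilon(a)\leq2Ka$.

\begin{lem}\label{lem:lind}
For every Markov family, every $z$ and every bounded Borel $f\geq0$,
\begin{align}
 \bE_zA(f)^2&\leq2K\|f\|\,\bE_zA(f),\label{eq:m2m1}\\
 \bE_z\big[A(f)^2\wedge A(f)^3\big]&\leq4\varepsilon(\|f\|)\,\bE_zA(f)^2 .\label{eq:lind}
\end{align}
\end{lem}

\begin{proof}
Put $a=\|f\|$ and $A=A(f)$. The key observation is that squaring a potential doubles its killing rate:
\[
 (Rf)^2=2\int_0^\infty e^{-Qt}P_tf\int_t^\infty e^{-Qs}P_sf\dd s\dd t\leq\frac{2a}{Q}R^{2Q}f .
\]
Since $RR^{2Q}=(R-R^{2Q})/Q$, it follows that
\begin{equation}\label{eq:key}
 R\big[(Rf)^2\big]\leq\frac{2a}{Q^2}Rf .
\end{equation}
Together with $R[fRf]\leq(a/Q)Rf$ and \eqref{eq:mom}, this proves \eqref{eq:m2m1}.

Inequality \eqref{eq:lind} is trivial for $a\geq1/K$, so let $a<1/K$. From $1-e^{-y}\geq y-y^2/2$ and \eqref{eq:m2m1} we get
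\[
 (1-Ka)Rf\leq w_f\leq a/Q .
\]
Substituting these bounds in \eqref{eq:psi} gives $\bE_z\psi(A)\geq(1-\varepsilon(a))\,\bE_zA^2/2$. It remains to note that
\[
 y^2/2-\psi(y)\geq(y^2\wedge y^3)/8,\qquad y\geq0 .
\]
For $y\leq1$ the left side is at least $y^3/6-y^4/24$. For $y\geq1$ we have $\psi(y)/y^2\leq\psi(1)=1/e<3/8$.
\end{proof}

\subsection{Characteristic function and covariance}
The founders of families form a Poisson random measure with intensity $\iota=(L\delta_0+H\dd r)\otimes\lambda$. Marking each founder with its family gives a Poisson random measure $\Pi$ with intensity $\nu=\int\iota(\mathrm{d}z)\mathbf{P}_z$. Let $M=\iota R$. By \eqref{eq:mom}, $\nu(A(f))=M(f)$, and
\begin{equation}\label{eq:M}
 M(\mathrm{d}s,\mathrm{d}x)=\mu_s(\mathrm{d}x)\dd s,\qquad\mu_s=L\,\lambda\T_s^Q+H\int_0^s\lambda\T_u^Q\dd u .
\end{equation}
Let $\mathcal{B}$ be the class of bounded Borel $f\geq0$ with $M(f)<\infty$. For $f\in\mathcal{B}$ set $Z(f)=\int A(f)\dd(\Pi-\nu)$. Thus $Z_\varphi(t)=Z(\varphi\1_{[0,t)})$ for $\varphi\in\Sp$. By \eqref{eq:m2m1}, $Z(f)$ has finite variance. Polarising \eqref{eq:mom} gives
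\begin{equation}\label{eq:covfg}
 \Cov(Z(f),Z(g))=\nu\big(A(f)A(g)\big)=M\big[fRg+gRf+b\,Rf\,Rg\big].
\end{equation}

For $\varphi\in\Sp$ let $J_t=\int_0^t\ddp{N_s^x}{\varphi}\dd s$ and $j(t)=\int\bE_{(0,x)}J_t^2\dd x$. The function $j$ is finite by \eqref{eq:m2m1} and \eqref{eq:def}. It is continuous and non-decreasing, with $j(0)=0$, and
\[
 v_\varphi(t)=Lj(t)+H\int_0^tj(s)\dd s .
\]
This proves the properties of $v_\varphi$ stated before Theorem \ref{thm:one}. Since the covariances \eqref{eq:covfg} are non-negative, we also have
\begin{equation}\label{eq:super}
 \Var\big(Z_\varphi(t)-Z_\varphi(s)\big)\leq v_\varphi(t)-v_\varphi(s),\qquad s\leq t .
\end{equation}

\begin{lem}\label{lem:gauss}
Let $f_{n,1},\dots,f_{n,k}\in\mathcal{B}$, with $\|f_{n,i}\|\to0$ for each $i$. If the covariance matrices of $(Z(f_{n,i}))_{i\leq k}$ converge, then these vectors converge in law to the centred Gaussian vector with the limiting covariance.
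\end{lem}

\begin{proof}
Fix real $u_1,\dots,u_k$. Put $B_n=\sum_iu_iA(f_{n,i})$ and $f_n=\sum_i|u_i|f_{n,i}$. The characteristic function at $(u_i)$ equals $\exp\nu(e^{\mathrm{i}B_n}-1-\mathrm{i}B_n)$. We have $|e^{\mathrm{i}y}-1-\mathrm{i}y+y^2/2|\leq y^2\wedge|y|^3$ and $|B_n|\leq A(f_n)$. So by \eqref{eq:lind} the exponent differs from $-\nu(B_n^2)/2$ by at most $4\varepsilon(\|f_n\|)\Var Z(f_n)$, which tends to $0$.
\end{proof}

Write $\|\cdot\|_M$ for the norm of $L^2(M)$. By \eqref{eq:key}, $\|Rf\|_M<\infty$ for $f\in\mathcal{B}$.

\begin{lem}\label{lem:corr}
Let $f,g\in\mathcal{B}$ and $t,h\geq0$. Suppose that $f$ vanishes at times $\geq t$ and $g$ vanishes at times $<t+h$. Then
\begin{align}
 M[fRg]&\leq e^{-Qh/2}\big(2M[fRf]\big)^{1/2}\big(2M[gRg]\big)^{1/2},\label{eq:c1}\\
 \|\1_{[0,t)}Rg\|_M&\leq e^{-Qh/2}\|Rg\|_M,\label{eq:c2}\\
 \Cov(Z(f),Z(g))&\leq e^{-Qh/2}\big(\Var Z(f)\,\Var Z(g)\big)^{1/2}.\label{eq:c3}
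\end{align}
\end{lem}

\begin{proof}
Note that $Rf$ vanishes at times $\geq t$, so $gRf=0$. Let $\mathbf{e}$ be an exponential variable of rate $Q$, independent of $\zeta$, and put $I(f)=\int_0^{\mathbf{e}}f(\zeta_s)\dd s$. By the Markov property, for $f_1,f_2\in\mathcal{B}$,
\begin{equation}\label{eq:I}
 \int\iota(\mathrm{d}z)\,\E_z[I(f_1)I(f_2)]=M[f_1Rf_2+f_2Rf_1].
\end{equation}
Fix a path $\zeta$ starting at a time $r<t$; otherwise $I(f)=0$. Let $\E'$ denote the average over $\mathbf{e}$ alone. On $\{\mathbf{e}\geq t-r\}$ the variable $I(f)$ equals the constant $\alpha=\int_0^\infty f(\zeta_s)\dd s$. Outside $\{\mathbf{e}\geq t+h-r\}$ the variable $I(g)$ vanishes. Hence
\[
 \E'[I(f)I(g)]\leq\alpha\,e^{-Q(t+h-r)/2}\big(\E'I(g)^2\big)^{1/2}
 \leq e^{-Qh/2}\big(\E'I(f)^2\big)^{1/2}\big(\E'I(g)^2\big)^{1/2}.
\]
Integrate over $\zeta$ and $z$. The Cauchy--Schwarz inequality and \eqref{eq:I} give \eqref{eq:c1}.

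At times $<t$ we have $Rg=e^{-Qh}P_hRg$. Also $e^{-Qh}MP_h=\iota\int_h^\infty e^{-Qs}P_s\dd s\leq M$. By Jensen's inequality,
\[
 \|\1_{[0,t)}Rg\|_M^2\leq e^{-2Qh}M\big[P_h\big((Rg)^2\big)\big]\leq e^{-Qh}\|Rg\|_M^2,
\]
which is \eqref{eq:c2}. Finally, by \eqref{eq:covfg} the covariance is at most $M[fRg]+b\|Rf\|_M\|\1_{[0,t)}Rg\|_M$. Now \eqref{eq:c3} follows from \eqref{eq:c1}, \eqref{eq:c2} and the Cauchy--Schwarz inequality in $\mathbb{R}^2$.
\end{proof}

Let $\varphi_1,\varphi_2\in\Sp$, $s\leq t$ and $h>0$. Split $[s,t)$ at $s+h$. Using \eqref{eq:super} on the first part and \eqref{eq:c3} on the second, we get
\begin{equation}\label{eq:incr}
 0\leq\Cov\big(Z_{\varphi_1}(s),Z_{\varphi_2}(t)-Z_{\varphi_2}(s)\big)
 \leq\sqrt{v_{\varphi_1}(s)}\Big(\sqrt{v_{\varphi_2}(s+h)-v_{\varphi_2}(s)}+e^{-Qh/2}\sqrt{v_{\varphi_2}(t)}\Big).
\end{equation}

\subsection{Tightness}
The occupation time of a family is monotone in time. This allows us to do without decay conditions, and without fourth moments of the branching law.

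\begin{lem}\label{lem:max}
Let $(B_t)_{t\in[0,1]}$ be measurable functions of a family, continuous and non-decreasing in $t$, with $B_0=0$ and $\nu(B_1)<\infty$. Put $Y_t=\int B_t\dd(\Pi-\nu)$. Then, with an absolute constant $C$,
\[
 \E\sup_tY_t^2\leq C\nu(B_1^2),\qquad\E\sup_tY_t^4\leq C\big(\nu(B_1^2)^2+\nu(B_1^4)\big).
\]
\end{lem}

\begin{proof}
By Jensen's inequality we may replace $Y$ by its difference with an independent copy. This difference has the law of $\tilde Y_t=\sum_i\epsilon_iB_t(\omega_i)$, where $(\omega_i)$ is Poisson with intensity $2\nu$ and the $\epsilon_i$ are independent symmetric signs.

Condition on $(\omega_i)$. Since $\sum_iB_1(\omega_i)<\infty$ a.s., both $\tilde Y_t$ and $S_t=\sum_iB_t(\omega_i)^2$ are continuous in $t$. The function $S$ is non-decreasing, and $\tilde Y$ is constant wherever $S$ is. Hence $\tilde Y_t=y(S_t)$ for a continuous process $y$ on $[0,S_1]$ with $y(0)=0$. By monotonicity, for $s\leq t$,
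\[
 \E_\epsilon(\tilde Y_t-\tilde Y_s)^4\leq3\Big(\sum_i\big(B_t(\omega_i)-B_s(\omega_i)\big)^2\Big)^2\leq3(S_t-S_s)^2 .
\]
Bound $\sup|y|$ by the sum over $n\geq0$ of the largest absolute increment of $y$ over the $2^n$ dyadic subintervals of $[0,S_1]$. This gives
\[
 \big(\E_\epsilon\sup|y|^4\big)^{1/4}\leq\sum_{n\geq0}\big(3\cdot2^{-n}S_1^2\big)^{1/4}=CS_1^{1/2}.
\]
Both claims follow, because $\E S_1=2\nu(B_1^2)$ and $\E S_1^2=4\nu(B_1^2)^2+2\nu(B_1^4)$.
\end{proof}

\begin{lem}\label{lem:tight}
Let $\varphi\in\Sp$ and $a_n\to\infty$, and let $\rho_n:[0,\tau]\to[0,\infty)$ be continuous and non-decreasing. Suppose that $c_n(t)=v_\varphi(\rho_n(t))/a_n^2$ converges pointwise to a finite continuous function $c(t)$. Then the processes $Z_\varphi(\rho_n(\cdot))/a_n$ are tight in $\mathcal{C}([0,\tau])$.
\end{lem}

\begin{proof}
We may take $\tau=1$. The values at $0$ have bounded variances, so only the modulus of continuity has to be controlled. Let $B_t=A(\varphi\1_{[0,\rho_n(t))})/a_n$. By \eqref{eq:lind},
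\[
 \delta_n:=\nu(B_1^2\wedge B_1^3)\leq4\varepsilon(\|\varphi\|/a_n)\,c_n(1)\to0 .
\]
Write the process as $Y'+Y''$, the compensated integrals of $B_t\1_{\{B_1>1\}}$ and $B_t\1_{\{B_1\leq1\}}$. Lemma \ref{lem:max} gives $\E\sup_t|Y'_t-Y'_0|^2\leq C\delta_n\to0$.

For $Y''$ fix $k$, and put $t_i=i/k$ and $\Delta_i=(B_{t_i}-B_{t_{i-1}})\1_{\{B_1\leq1\}}$. By \eqref{eq:super}, $\nu(\Delta_i^2)\leq c_n(t_i)-c_n(t_{i-1})$. Moreover $\sum_i\nu(\Delta_i^4)\leq\nu(B_1^4\1_{\{B_1\leq1\}})\leq\delta_n$. Applying Lemma \ref{lem:max} on each interval, we obtain
\[
 \limsup_n\E\max_{i\leq k}\sup_{t\in[t_{i-1},t_i]}|Y''_t-Y''_{t_{i-1}}|^4\leq C\sum_{i\leq k}\big(c(t_i)-c(t_{i-1})\big)^2 .
\]
The right side tends to $0$ as $k\to\infty$, since $c$ is continuous and non-decreasing.
\end{proof}

\section{Calculations}\label{sec:calc}
\subsection{Calculations -- variance}
Fix $\varphi\in\Sp$, write $v=v_\varphi$ and $\Sigma_T=\Sigma_T(\varphi)$, and put
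\[
 D(T)=M\big[\1_{[0,T)}\Gamma\varphi\big]=L\Sigma_T+H\int_0^T\Sigma_s\dd s .
\]
The second equality follows from \eqref{eq:M}.

\begin{lem}\label{lem:var}
Let $F_T^2$ be regularly varying with index $\gamma\geq1$ and asymptotically equivalent to a non-decreasing function. For $c\in[0,\infty)$ the following are equivalent:
\[
 v(T)/F_T^2\to c,\qquad D(T)/F_T^2\to c,\qquad HT\Sigma_T/F_T^2\to\gamma c .
\]
\end{lem}

\begin{proof}
We first show that, for every integer $h\geq0$,
\begin{equation}\label{eq:sandwich}
 \sqrt{v(T)}\leq\sqrt{D(T)}\leq\sqrt{v(T+h)}+2\Delta,\qquad\Delta=\sum_{k\geq h}e^{-Qk/2}\sqrt{v(T+k+1)} .
\end{equation}
Let $f=\varphi\1_{[0,T)}$, $f'=\varphi\1_{[0,T+h)}$ and $g_k=\varphi\1_{[T+k,T+k+1)}$. The first inequality follows from \eqref{eq:covfg}, because $Rf\leq\1_{[0,T)}\U\varphi$. For the second, note that $\U\varphi=Rf'+\sum_{k\geq h}Rg_k$ and $\Var Z(g_k)\leq v(T+k+1)$. By \eqref{eq:c1} and \eqref{eq:c2},
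\begin{align*}
 D(T)&=2M[f\,\U\varphi]+b\|\1_{[0,T)}\U\varphi\|_M^2\\
 &\leq2M[f'Rf']+2\sqrt{v(T)}\,\Delta+\big(\sqrt b\,\|Rf'\|_M+\Delta\big)^2
 \leq v(T+h)+4\sqrt{v(T+h)}\,\Delta+\Delta^2 .
\end{align*}
This proves \eqref{eq:sandwich}.

The assumptions on $F_T$ imply $F_{T+1}/F_T\to1$. Suppose that either of the first two limits holds. Then for large $T$ we have $v(T)\leq CF_T^2$ and $F_{T+1}\leq e^{Q/4}F_T$. Hence $\Delta\leq Ce^{-Qh/4}F_T$, with $C$ independent of $h$. Divide \eqref{eq:sandwich} by $F_T$, let $T\to\infty$ and then $h\to\infty$. This shows that the first two statements are equivalent.

Assume $D(T)/F_T^2\to c$. Since $\Sigma_T$ is non-decreasing, for $a>1$ we have
\[
 H(a-1)T\Sigma_T\leq D(aT)-D(T),\qquad D(T)-D(T/a)\leq\big(L+H(1-1/a)T\big)\Sigma_T .
\]
So all limit points of $HT\Sigma_T/F_T^2$ lie between $c\frac{1-a^{-\gamma}}{1-a^{-1}}$ and $c\frac{a^\gamma-1}{a-1}$. Letting $a\downarrow1$ gives the third statement.

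Conversely, the third statement implies $HT\Sigma_{Tu}/F_T^2\to\gamma cu^{\gamma-1}$ for $u\in(0,1]$. The convergence is bounded, by monotonicity in $u$. Integrating over $u$ and using $\Sigma_T/F_T^2\to0$, we obtain $D(T)/F_T^2\to c$.
\end{proof}

\subsection{Calculations -- convergence}
\begin{proof}[Proof of Theorem \ref{thm:one}]
(a) We use the following inequality of Chen and Shao \cite{CS}. If $\xi_i$ are independent and centred, with $\sum\E\xi_i^2=1$, then
\[
 \sup_y\Big|\mathbb{P}\Big(\sum\xi_i\leq y\Big)-\Phi(y)\Big|\leq4.1\sum\E\big[\xi_i^2\wedge|\xi_i|^3\big].
\]
Let $f=\varphi\1_{[0,T)}/\sqrt{v(T)}$, $A=A(f)$ and $\chi(u)=\nu(e^{\mathrm{i}uA}-1-\mathrm{i}uA)$. Then $\nu(A^2)=1$. In law, $Z(f)$ is a sum of $n$ independent copies of a centred variable $\xi$ with characteristic function $e^{\chi/n}$. The probability measure $ny^2\,\mathbb{P}(\xi\in\mathrm{d}y)$ has Fourier transform $-n(e^{\chi/n})''$, which tends to $-\chi''(u)=\nu(A^2e^{\mathrm{i}uA})$. It therefore converges weakly to $y^2\,\nu(A\in\mathrm{d}y)$. Integrating $1\wedge|y|$ and using \eqref{eq:lind}, we get
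\[
 n\,\E\big[\xi^2\wedge|\xi|^3\big]\to\nu(A^2\wedge A^3)\leq4\varepsilon(\|f\|).
\]
This proves (a).

(b) Let $u_n\to\infty$, $a_n=\sqrt{u_n}$ and $\rho_n(t)=v^{-1}(u_nt)$. Then $c_n(t)=t$, so Lemma \ref{lem:tight} gives tightness. For $0<s<t$ and fixed $h$, the hypothesis gives $v(\rho_n(s)+h)-v(\rho_n(s))=o(u_n)$. By \eqref{eq:incr}, the covariance of the value at $s$ with the increment over $[s,t]$ is non-negative, with upper limit at most $e^{-Qh/2}\sqrt{st}$. As $h$ is arbitrary, the covariance function tends to $s\wedge t$. Lemma \ref{lem:gauss} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(iii)$\Rightarrow$(i) is clear, since $\SD=\Sp-\Sp$.

(i)$\Rightarrow$(ii). For $\varphi\in\Sp$, either $v_\varphi\equiv0$, or $Z_\varphi(T)/\sqrt{v_\varphi(T)}$ tends in law to $N(0,1)$ by Theorem \ref{thm:one}(a). Hence (i) forces
\[
 v_\varphi(Tt)/F_T^2\to c_\varphi(t)<\infty\qquad\text{for all }t>0,\ \varphi\in\Sp,
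\]
and the limit laws are $N(0,c_\varphi(t))$. We now argue as in Lamperti's theorem \cite{Lam}. Choose $\varphi_1,t_1$ with $c_{\varphi_1}(t_1)>0$. For every $t>0$ the ratio $v_{\varphi_1}(Tt)/v_{\varphi_1}(T)$ tends to the finite limit $c_{\varphi_1}(tt_1)/c_{\varphi_1}(t_1)$. This limit is multiplicative and non-decreasing in $t$, and equals $1$ at $t=1$. It is therefore $t^\gamma$ for some $\gamma$. Since $v_{\varphi_1}$ is monotone and grows at least linearly, $\gamma\geq1$. As $F_T^2\sim v_{\varphi_1}(Tt_1)/c_{\varphi_1}(t_1)$, Lemma \ref{lem:var} applies. It gives (ii) with $\Sigma(\varphi)=\gamma c_\varphi(1)/H$.

(ii)$\Rightarrow$(iii). Choose $\varphi_1$ with $\Sigma(\varphi_1)>0$. Then
\begin{equation}\label{eq:form}
 F_T^2\sim T\,\Sigma_T(\varphi_1)/\Sigma(\varphi_1),
\end{equation}
and $\Sigma_T(\varphi_1)$ is non-decreasing. So $\gamma\geq1$, $F_T\to\infty$, and Lemma \ref{lem:var} applies. It yields
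\[
 v_\varphi(Tt+h)/F_T^2\to(H/\gamma)\,t^\gamma\,\Sigma(\varphi),\qquad\varphi\in\Sp,\quad t,h\geq0 .
\]
Tightness of $\ddp{X_T}{\varphi}$ along any sequence $T_n\to\infty$ follows from Lemma \ref{lem:tight} with $\rho_n(t)=T_nt$. By polarisation, the covariances of $X_T$ converge to \eqref{eq:cov} when $s=t$. For $s<t$ apply \eqref{eq:incr} at the times $Ts$ and $Tt$, divide by $F_T^2$, and let $T\to\infty$ and then $h\to\infty$. This gives convergence to \eqref{eq:cov} for all $s,t$. Lemma \ref{lem:gauss} and Mitoma's theorem now give (iii) and identify $X$.

By \eqref{eq:form}, every admissible norming has the form stated in the last sentence of the theorem. The converse is proved in Section \ref{sec:calcex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sqrt}]
We have $\Sigma_\infty(\varphi)>0$ for strictly positive $\varphi$. So (ii)$\Rightarrow$(iii) and the covariance formula are the case $F_T^2=T$ of Theorem \ref{thm:main}. The implication (iii)$\Rightarrow$(i) is clear.

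Assume (i), now allowing $b=\infty$, and fix $\varphi\in\Sp$. By tightness there is $u>0$ such that $|\E\exp(\mathrm{i}uZ_\varphi(T_n)/\sqrt{T_n})|\geq1/e$ for all $n$. Take logarithms in the Poisson formula for the characteristic function and keep only the immigrant families. This gives
\[
 1\geq H\int_0^1\!\int_{\Rd}T_n\,\bE_{(0,x)}\Big[1-\cos\big(uJ_{T_ns}/\sqrt{T_n}\big)\Big]\dd x\dd s .
\]
Since $J_t\to J_\infty=A(\varphi)<\infty$ a.s., Fatou's lemma yields
\begin{equation}\label{eq:nec}
 \int_{\Rd}\bE_{(0,x)}A(\varphi)^2\dd x\leq\frac2{Hu^2}.
\end{equation}
Suppose the founder dies at $y$ and leaves $k$ children. The conditional second moment of $A(\varphi)$ is then at least $k^2(\U\varphi(y))^2$, and $k$ is independent of $y$. So \eqref{eq:nec} for a strictly positive $\varphi$ forces $b<\infty$. By \eqref{eq:mom}, the left side of \eqref{eq:nec} then equals $\Sigma_\infty(\varphi)$ for every $\varphi\in\Sp$. This proves (ii).
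\end{proof}

\subsection{Calculations -- examples}\label{sec:calcex}
\begin{proof}[Proof of Theorem \ref{thm:ou}]
We have $\lambda\T_t^Q=e^{\kappa t}\lambda$, and therefore $\Sigma_T(\varphi)=\lambda(\Gamma\varphi)\int_0^Te^{\kappa s}\dd s$. By Jensen's inequality,
\begin{equation}\label{eq:L2}
 \|\T_t^Q\varphi\|_{L^2(\lambda)}\leq e^{(\kappa-Q)t/2}\|\varphi\|_{L^2(\lambda)} .
\end{equation}
If $\kappa\leq0$, then $\U\varphi\in L^2(\lambda)$ and $\lambda(\Gamma\varphi)<\infty$. Parts (a) and (b) follow from Theorem \ref{thm:main}, with $\gamma=1$ and $\gamma=2$.

Let $\kappa>0$. Each $\Sigma_T(\varphi)$ is zero, infinite or exponentially growing, so condition (ii) of Theorem \ref{thm:main} fails for every norming. By \eqref{eq:M}, $e^{-\kappa T}\mu_{T+r}$ is a multiple of $\lambda$ which increases to $(L+H/\kappa)e^{\kappa r}\lambda$ as $T\to\infty$. Apply \eqref{eq:covfg} to $\varphi_1\1_{[0,T+s)}$ and $\varphi_2\1_{[0,T+t)}$, where $\varphi_1,\varphi_2\in\Sp$, and write the time variable as $T+r$. By monotone convergence the normalised covariances tend to \eqref{eq:oucov}.

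By \eqref{eq:L2}, the integrand in \eqref{eq:oucov} is $O(r^2e^{-(\kappa\wedge Q)|r|})$ as $r\to-\infty$, so the integral is finite. The limiting variance at time $t$ is a constant multiple of $e^{\kappa t}$, hence continuous. Lemma \ref{lem:gauss}, Lemma \ref{lem:tight} with $\rho_n(t)=T_n+t$, and Mitoma's theorem complete the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $\ell$ be positive, non-decreasing and regularly varying on $[0,\infty)$. If $\ell$ is bounded, any L\'evy motion admits the norming $F_T^2\sim T\ell(T)$. Otherwise consider the flow \eqref{eq:flow} with
\[
 p(s)=\ell(s+1)-\ell(s)+e^{-Qs/2}.
\]
Put $p=0$ on $(-\infty,0)$ and $\Lambda(t)=\int_{-\infty}^tp(s)\dd s$. Then $\Lambda(t)=\int_t^{t+1}\ell(s)\dd s+O(1)\sim\ell(t)$.

For $g\geq0$ and $y\in\mathbb{R}$, let $\bar g(y)$ be the average of $g$ over the sphere of radius $\varrho(y^+)$ about the origin. By the definition of $\varrho$,
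\[
 \lambda(\T_s^Qg)=e^{-Qs}\int_0^\infty e^{Qu}p(u)\,\bar g(u-s)\dd u=\int_{\mathbb{R}}e^{Qy}\bar g(y)\,p(s+y)\dd y .
\]
Hence
\begin{equation}\label{eq:radial}
 \int_0^T\lambda(\T_s^Qg)\dd s=\int_{\mathbb{R}}e^{Qy}\bar g(y)\big(\Lambda(T+y)-\Lambda(y)\big)\dd y .
\end{equation}
Let $\varphi\in\Sp$. Since $\varrho(y)\geq ce^{Qy/(2d)}$ for $y\geq1$, we have $\varphi(\varrho(y)\omega)\leq Ce^{-2Qy}$ for all $y\geq0$ and $|\omega|=1$. Consequently,
\[
 \U\varphi(\varrho(y)\omega)\leq C\int_0^\infty e^{-Qs}e^{-2Q(y-s)^+}\dd s\leq Ce^{-Qy}.
\]
Thus $e^{Qy}\bar g(y)\leq Ce^{-Q|y|}$ on $\mathbb{R}$, both for $g=\varphi$ and for $g=\Gamma\varphi$. With $g=\varphi$, formula \eqref{eq:radial} shows that \eqref{eq:def} holds.

The ratio $(\Lambda(T+y)-\Lambda(y))/\ell(T)$ tends to $1$ for each $y$. For large $T$ it is bounded by $Ce^{Q|y|/2}$, because $\Lambda$ is non-decreasing and $\Lambda(T+1)/\Lambda(T)\to1$. Dominated convergence in \eqref{eq:radial} with $g=\Gamma\varphi$ gives
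\[
 \frac{\Sigma_T(\varphi)}{\ell(T)}\to\int_{\mathbb{R}}e^{Qy}\,\overline{\Gamma\varphi}(y)\dd y<\infty .
\]
The limit is positive when $\varphi(0)>0$. So condition (ii) holds with $F_T^2\sim T\ell(T)$.
\end{proof}

\end{document}
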